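# Full Liouvillian Spectrum near the Zeno Limit, Uniformly in System Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong dissipation on a small part of a quantum system sorts the Liouvillian eigenvalues into vertical stripes. The known formulas for these eigenvalues are expansions in the inverse dissipation strength $1/\Gamma$ at fixed system size. We give a theory whose constants do not depend on the size. For any dissipator and any bulk Hamiltonian, the stripes separate and are described by convergent series above a threshold set by the boundary coupling alone. We then bound the mean error of an explicit eigenvalue formula by the low-frequency weight of a boundary correlation function, with no condition on level spacings. When that function decays, each stripe of width $1/\Gamma$ concentrates on a line. For the $XX$ chain of $N$ spins with an arbitrary target state, the mean error is $O(\Gamma^{-2}\ln^3\Gamma+\Gamma^{-1}N^{-1/2})$. For an $XY$ chain with an edge mode, the fixed-size formulas fail at order $1/\Gamma$ up to exponentially large $\Gamma$.

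---

The Liouvillian spectrum contains all the decay rates and frequencies of an open quantum system, but it is known exactly only in special models [1,2]. A general approach exists when strong dissipation acts on part of the system. Building on the effective Zeno dynamics of Refs. [3,4], Popkov and Presilla [5] derived an effective equation for each stripe of the spectrum, and from it all eigenvalues through order $1/\Gamma$. They assumed a diagonalizable dissipator with a unique kernel, and no anomalous scaling of spectral gaps.

Their formulas come from perturbation theory about discrete levels. The error is $(\Gamma_c/\Gamma)^2$, with no control of $\Gamma_c$ as the system grows. This matters because many-body level spacings are exponentially small, and expansions in the dissipation can fail in the thermodynamic limit [6,7].

The rigorous results known to us keep a dependence on size. Burgarth *et al.* [8] block diagonalize the generator to all orders, Jordan blocks included, above a threshold proportional to the norm of the whole Hamiltonian. Carlen, Huse and Lebowitz [9] control the slow dynamics and the steady state, again with constants that involve this norm. Other work treats steady states of integrable chains [10], or eigenvalue clusters of random and multilevel models [11].

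Here we remove the dependence on size, first from the effective equations and then from the eigenvalues. The second step is the main result. It needs a new estimate, because the effective generators are not normal and their perturbation is far larger than the level spacing.

***General theory.***—Let $\mathcal H=\mathcal H_0\otimes\mathcal H_1$, with finite dimensions $d_0$ and $d_1$, and let

$$
\mathcal L=-i[H,\cdot]+\Gamma\mathcal D,\qquad H=I\otimes H_b+V. \tag{1}
$$

Here $\mathcal D$ is any Lindblad generator on $\mathcal H_0$ with a decaying mode. The bulk Hamiltonian $H_b$ and the coupling $V$ are arbitrary. Superoperator norms are those induced by the Hilbert–Schmidt norm. We put $\mathcal V=[V,\cdot]$ and fix a number $v\ge\|\mathcal V\|=\lambda_{\max}(V)-\lambda_{\min}(V)$.

Throughout, $C$ denotes constants that depend only on $\mathcal D$ and on choices made on $\mathcal H_0$. They never depend on $d_1$, $H_b$, $V$ or $\Gamma$.

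Let $0=r_0>r_1>\cdots$ be the distinct real parts of the eigenvalues of $\mathcal D$. Let $Q_k$ be the spectral projection for real part $r_k$, and $m_k$ the size of the largest Jordan block in its range. Choose $\ell_k\in(r_k,r_{k-1})$ and define

$$
\Gamma_*=\varrho v,\qquad \varrho=\max_k\,\sup_{y\in\mathbb R}\|(\ell_k+iy-\mathcal D)^{-1}\|. \tag{2}
$$

The lines $\operatorname{Re}z=\Gamma\ell_k$ cut the plane into strips. *Stripe $k$* is the set of eigenvalues of $\mathcal L$ in the strip that contains $\Gamma r_k$.

***Statement 1.***—Let $\Gamma>\Gamma_*$.

(a) No eigenvalue lies on the dividing lines, and stripe $k$ contains $d_1^2\operatorname{rank}Q_k$ eigenvalues.

(b) There is an invertible $S$ with $S^{-1}\mathcal LS=\bigoplus_k\mathcal L_k$, where $\mathcal L_k$ acts on the range of $Q_k$ and has stripe $k$ as its spectrum. Both $S$ and $\mathcal L_k$ are convergent power series in $V$, starting with $1$ and $(\Gamma\mathcal D-i[H_b,\cdot])Q_k$. For any $\xi\in(\Gamma_*/\Gamma,1)$, their terms of order $m\ge1$ are bounded, respectively, by

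$$
C_\xi\Big(\frac{\Gamma_*}{\xi\Gamma}\Big)^{m}\qquad\text{and}\qquad C_\xi\,v\Big(\frac{\Gamma_*}{\xi\Gamma}\Big)^{m-1}.
$$

(c) Every $\lambda$ in stripe $k$ obeys $|\operatorname{Re}\lambda-\Gamma r_k|\le C\Gamma(v/\Gamma)^{1/m_k}$.

None of the three assumptions of Ref. [5] is used. The threshold cannot be lowered in general, since it is attained by a dephased qubit. The proof applies Kato's construction [12] on vertical lines, along which $[H_b,\cdot]$ merely translates the resolvent. All proofs are in the Supplemental Material.

From now on, let $\mathcal D=\sum_c cP_c$ be diagonalizable, with kernel of any dimension. Enlarge $v$, if needed, so that

$$
\|[H_b,V]\|\le v^2,\qquad \|[H_b,[H_b,V]]\|\le v^3. \tag{3}
$$

For finite-range interactions and a local coupling, $v$ is still independent of the size. On the range of $P_c$ define

$$
A_c=P_c[H,\cdot]P_c,\qquad W_c=\sum_{c'\ne c}\frac{P_c\mathcal VP_{c'}\mathcal VP_c}{c'-c}. \tag{4}
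$$

***Statement 2.***—For $\Gamma\ge Cv$, a similarity within $Cv/\Gamma$ of the identity brings $\mathcal L$ to a direct sum over stripes of the blocks

$$
\bigoplus_{c:\,\operatorname{Re}c=r_k}\Big(\Gamma c-iA_c+\frac{W_c}{\Gamma}\Big)+E_k,\qquad \|E_k\|\le \frac{Cv^3}{\Gamma^2}. \tag{5}
$$

The explicit terms are the effective generators of Ref. [5]. The new content is that the remainder is uniform in size.

Call $c$ *coherent* if $A_c$ is Hermitian for a fixed scalar product on the eigenspace of $\mathcal D$, tensored with the Hilbert–Schmidt product on $\mathcal H_1$. This holds whenever $P_c$ is orthogonal, for instance for Hermitian jump operators with a degenerate kernel. It also holds for the polarizing dissipator considered below.

If all $c$ in a stripe are coherent, the numerical range of (5) shows that the stripe has width at most $Cv^2/\Gamma$. Without coherence the $1/\Gamma$ law for the width, stated generally in Ref. [5], can fail. The Supplemental Material gives a dissipator with widths of order $1$, and of order $\Gamma^{1/2}$ at a Jordan block.

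***Eigenvalues at arbitrary size.***—Consider a stripe that comes from one coherent eigenvalue $c$, of any degeneracy, or from a conjugate pair $c,\bar c$. Let $\omega_1,\dots,\omega_n$ be the eigenvalues of $A_c$, with orthonormal eigenvectors $|j\rangle$. Put

$$
\Lambda_j=\Gamma c-i\omega_j+\frac{a_c}{\Gamma},\qquad a_c=\frac{\operatorname{tr}W_c}{n}. \tag{6}
$$

If $c$ is not real, include the conjugates $\bar\Lambda_j$. The number $a_c$ depends on $V$ but not on $H_b$.

Let $\Delta$ be the mean of $|\lambda_j-\Lambda_j|$ over the stripe, for the best pairing with the exact eigenvalues $\lambda_j$. Define the low-frequency weight

$$
\nu(\delta)=\frac1n\sum_{j,l:\ |\omega_j-\omega_l|\le\delta}|\langle j|W_c-a_c|l\rangle|^2 . \tag{7}
$$

***Statement 3.***—For $\Gamma\ge Cv$ and every $\eta\ge v^3/\Gamma^2$,

$$
\Delta\le C\left[\eta+\frac1{\Gamma^2}\int_\eta^\infty\nu(\delta)\,\ln^2\!\Big(\frac{e\delta}{\eta}\Big)\frac{d\delta}{\delta^2}\right]. \tag{8}
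$$

The same bound holds for the formulas of Ref. [5], in which $a_c$ is replaced by the eigenvalues of $W_c$ compressed to each eigenspace of $A_c$.

In particular, suppose that $\nu(\delta)\le\kappa v^4[\nu_0+(\delta/v)^\alpha]$ for all $\delta>0$, with $0\le\nu_0\le1$ and $0<\alpha\le1$. Then

$$
\Delta\le C_{\kappa,\alpha}\left[\sqrt{\nu_0}\,\frac{v^2}{\Gamma}+v\Big(\frac v\Gamma\Big)^{2/(2-\alpha)}\right], \tag{9}
$$

where for $\alpha=1$ the last term carries an extra factor $\ln^3(\Gamma/v)$. For $\Lambda_j$ as in (6), the exponent $2/(2-\alpha)$ is optimal.

The weight $\nu$ is controlled by an infinite-temperature autocorrelation function. With $B=W_c-a_c$,

$$
\nu(\delta)\le3\delta\int_0^{1/\delta}|\chi(t)|\,dt,\qquad \chi(t)=\frac1n\operatorname{tr}\big(B^\dagger e^{itA_c}Be^{-itA_c}\big). \tag{10}
$$

Thus a tail $t^{-\alpha}$ with $\alpha<1$ gives $\Delta=O(\Gamma^{-2/(2-\alpha)})$. An integrable $\chi$ gives the fixed-size accuracy $\Gamma^{-2}$, up to logarithms.

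Kahan's matching theorem [13] gives only $\Delta=O(1/\Gamma)$, which does not resolve the $1/\Gamma$ term of (6). Our proof instead estimates a regularized perturbation determinant, a method used for non-self-adjoint operators in Refs. [14]. It keeps the frequency dependence of the perturbation and converts the estimate into a pairing of the two spectra.

***A case study: The $XYZ$ spin chain.***—Take the model of Ref. [5], with sites $0,\dots,N$ and $\hat J=\operatorname{diag}(J_x,J_y,J_z)$:

$$
V=\vec\sigma_0\cdot\hat J\vec\sigma_1,\qquad H_b=\sum_{j=1}^{N-1}\vec\sigma_j\cdot\hat J\vec\sigma_{j+1},\qquad \mathcal D=p_+\mathcal D_{\tau^+}+p_-\mathcal D_{\tau^-}.
$$

Here $p_\pm=(1\pm\mu)/2$ and $\mathcal D_LR=LRL^\dagger-\frac12\{L^\dagger L,R\}$. The operators $\tau^\pm$ raise and lower $\tau^z=\vec n\cdot\vec\sigma_0$, so the target polarization is $\mu\vec n$. We write $J=\max_a|J_a|$.

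*Separation of the stripes.*—The eigenvalues of $\mathcal D$ are $0,-\frac12,-\frac12,-1$, and all are coherent. For every $N$, $\mu$ and $\vec n$, the three stripes are separated and the series of Statement 1 converge when

$$
\Gamma>12\max_{a\ne b}(|J_a|+|J_b|). \tag{11}
$$

*Eigenvalues within the stripes.*—Let $h=(\hat J\vec n)\cdot\vec\sigma_1$, and let $\epsilon_i(s)$ be the eigenvalues of $H(s)=H_b+sh$. Equation (6) becomes

$$
\begin{aligned}
\Lambda^{(0)}_{ij}&=-i[\epsilon_i(\mu)-\epsilon_j(\mu)]-a/\Gamma,\\
\Lambda^{(1)}_{ij}&=-\Gamma/2-i[\epsilon_i(1)-\epsilon_j(1)]\qquad\text{(twice)},\\
\Lambda^{(2)}_{ij}&=-\Gamma-i[\epsilon_i(\mu)-\epsilon_j(\mu)]+a/\Gamma,
\end{aligned} \tag{12}
$$

with

$$
a=4(J_x^2+J_y^2+J_z^2)-2(1+\mu^2)|\hat J\vec n|^2 .
$$

Taking the trace of (5) shows that (12) gives the mean decay rate of each stripe within $CJ^3/\Gamma^2$, for all couplings and all $N$.

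For the $XX$ chain, $\hat J=\operatorname{diag}(J,J,0)$, we prove that $\nu(\delta)\le CJ^4(\delta/J+1/N)$. Hence, in each stripe,

$$
\Delta\le C\left[\frac{J^3}{\Gamma^2}\ln^3\frac\Gamma J+\frac{J^2}{\Gamma\sqrt N}\right] \tag{13}
$$

for all $N$, $\mu$, $\vec n$ and $\Gamma\ge CJ$, with an absolute constant $C$. This includes tilted targets, whose jump operators are not linear in fermions and so fall outside the solution of Ref. [1]. For long chains, almost all decay rates in a stripe therefore agree to a precision much finer than $1/\Gamma$.

For general couplings, (10) reduces to the boundary correlators $\chi_{x,y,z}$ and $\chi_0$ of Eq. (S9). If these tend to zero at long times in the semi-infinite chain, then

$$
\lim_{\Gamma\to\infty}\limsup_{N\to\infty}\Gamma\Delta=0. \tag{14}
$$

We do not prove this decay for $J_z\neq0$. Without assuming it, we show that $\limsup_\Gamma\limsup_N\Gamma\Delta$ tends to zero as the couplings approach the $XX$ point.

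Some condition on the correlators is needed. Take $\hat J=\operatorname{diag}(1,\gamma,0)$ with small fixed $\gamma>0$, $\mu=0$, $\vec n=\vec e_z$ and $N$ even. This chain has an edge mode [15]. In stripe 0, both (12) and the formulas of Ref. [5] then have mean error at least $1/\Gamma$ throughout

$$
C\le\Gamma\le\gamma^{1-N/2}. \tag{15}
$$

The stripes form at a size-independent $\Gamma$, but here the fixed-size expansion sets in only at exponentially large $\Gamma$.

In summary, the stripes and their effective generators are controlled to all orders by the boundary coupling alone. The accuracy of the explicit eigenvalue formulas is bounded in terms of boundary correlations, whatever the level spacing. Statement 1 needs no assumption on the dissipator, Statement 2 needs diagonalizability and (3), and Statement 3 also needs coherence. The bound (8) is an average over a stripe, so it does not determine exceptional eigenvalues such as the Liouvillian gap.

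---

# Supplemental Material

## Proof of Statement 1: convergence above the threshold

Put $K_b=-i[H_b,\cdot]$, $K=-i\mathcal V$, $\mathcal L^0=\Gamma\mathcal D+K_b$ and $G(z)=(z-\mathcal L^0)^{-1}$. In an eigenbasis of $H_b$, the operator $\mathcal L^0$ is an orthogonal sum of copies of $\Gamma\mathcal D$ shifted by imaginary numbers. On each line $z=\Gamma\ell_k+iy$ we therefore have, for every $X$,

$$
\|G\|\le\frac\varrho\Gamma,\qquad \int\big(\|GX\|^2+\|G^\dagger X\|^2\big)dy\le\frac C\Gamma\|X\|^2 . \tag{S1}
$$

Let $q=\Gamma_*/\Gamma<1$ and $\mathcal L(s)=\mathcal L^0+sK$, for complex $s$ with $|s|q<1$. The Neumann series for the resolvent of $\mathcal L(s)$ converges on the lines. No eigenvalue can cross them, which proves (a).

Let $\Pi_k(s)$ be the spectral projection to the left of the $k$th line. Closing the contour at infinity gives

$$
\Pi_k(s)-\Pi_k(0)=\sum_{m\ge1}\frac{s^m}{2\pi}\int G(KG)^m\,dy .
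$$

Take a matrix element and apply the Cauchy–Schwarz inequality to the two outer resolvents. By (S1), the $m$th coefficient has norm at most $C(v/\Gamma)q^{m-1}\le Cq^m$. The projections $Q_k(s)$ onto the stripes are differences of the $\Pi_k(s)$, so their coefficients obey the same bound.

Following Kato, set $\mathcal A=\sum_kQ_k'(s)Q_k(s)$ and solve $S'=\mathcal AS$ with $S(0)=1$. Differentiating $Q_k(s)Q_l(s)=\delta_{kl}Q_k(s)$ gives

$$
[\mathcal A,Q_k(s)]=Q_k'(s),\qquad Q_k(s)\mathcal AQ_k(s)=0 .
$$

The first identity implies $Q_k(s)S=SQ_k$, so $S^{-1}\mathcal L(s)S$ is block diagonal. Its derivative is $S^{-1}(K+[\mathcal L(s),\mathcal A])S$. By the second identity, the commutator contributes nothing to the diagonal blocks. Hence

$$
\mathcal L_k=\mathcal L^0Q_k+\int_0^1Q_kS(s)^{-1}KS(s)Q_k\,ds . \tag{S2}
$$

On the disc $|s|\le\xi/q$ we have $\|\mathcal A\|\le C_\xi q$. Gronwall's inequality gives $\|S^{\pm1}\|\le C_\xi$ there. Cauchy's estimates for $S$ and for the integrand of (S2) prove (b).

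For (c), let $x=|\operatorname{Re}\lambda-\Gamma r_k|>0$. The numerical range of $\mathcal L$ gives $x\le2\Gamma\|\mathcal D\|$. The Jordan form of $\mathcal D$ then gives $\|G(\lambda)\|\le C\Gamma^{-1}(\Gamma/x)^{m_k}$. Since $\lambda$ is an eigenvalue, $v\|G(\lambda)\|\ge1$, and (c) follows. ∎

## Proof of Statement 2: expansion at second order

We take two Schrieffer–Wolff steps [16] and check that $H_b$ enters the remainder only through (3). For a superoperator $X$ define

$$
X^d=\sum_cP_cXP_c,\qquad \mathcal JX=\sum_{c\ne c'}\frac{P_cXP_{c'}}{c'-c},
$$

so that $[\mathcal D,\mathcal JX]=X^d-X$. Set

$$
Y_1=\mathcal JK,\qquad M=[K_b,Y_1]+KY_1-Y_1K^d,\qquad Y_2=\mathcal JM .
$$

Since $Y_1$ has no diagonal blocks, $M^d=(KY_1)^d=\bigoplus_cW_c$. Let

$$
T=1+\frac{Y_1}\Gamma+\frac{Y_2}{\Gamma^2},\qquad \widetilde{\mathcal L}^0=\mathcal L^0+K^d+\frac{M^d}\Gamma .
$$

Direct multiplication gives

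$$
\mathcal LT-T\widetilde{\mathcal L}^0=\frac{[K_b,Y_2]+KY_2-Y_2K^d-Y_1M^d}{\Gamma^2}-\frac{Y_2M^d}{\Gamma^3}.
$$

The derivation $[K_b,\cdot]$ commutes with $\mathcal J$ and with $X\mapsto X^d$. Thus (3) gives $\|Y_1\|\le Cv$, $\|Y_2\|\le Cv^2$ and $\|[K_b,Y_2]\|\le Cv^3$. For $\Gamma\ge Cv$ it follows that

$$
T^{-1}\mathcal LT=\widetilde{\mathcal L}^0+E,\qquad\|E\|\le Cv^3/\Gamma^2 .
$$

We may also assume $\|\widetilde{\mathcal L}^0-\mathcal L^0\|\le\Gamma/2\varrho$. By the resolvent identity, $\widetilde{\mathcal L}^0$ then obeys (S1) with larger constants. It commutes with the $Q_k$, which remain its projections onto the strips.

The proof of Statement 1(b) used only these properties. Apply it with $(\widetilde{\mathcal L}^0,E)$ in place of $(\mathcal L^0,K)$. Equation (S2) then gives (5). ∎

## Proof of Statement 3: a matching inequality

**Lemma.** Let $A$ be a Hermitian $n\times n$ matrix with eigenvalues $\omega_j$. Let $B$ be any matrix, written in an orthonormal eigenbasis of $A$, and put

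$$
\nu_B(\delta)=\frac1n\sum_{|\omega_j-\omega_l|\le\delta}|B_{jl}|^2 .
$$

The eigenvalues $z_j$ of $A+B$ can be ordered so that, for every $\eta>0$,

$$
\frac1n\sum_j|z_j-\omega_j|\le C\left[\eta+\int_\eta^\infty\nu_B(\delta)\ln^2\!\Big(\frac{e\delta}\eta\Big)\frac{d\delta}{\delta^2}\right], \tag{S3}
$$

with an absolute constant $C$.

*Step 1: the determinant.* For $z=x+iy$ with $y\ne0$, put $G=(z-A)^{-1}$ and

$$
u(z)=\ln\big|\det(1-GB)\,e^{\operatorname{tr}GB}\big|=\sum_j\Big[\ln\Big|\frac{z-z_j}{z-\omega_j}\Big|+\operatorname{Re}\frac{B_{jj}}{z-\omega_j}\Big].
$$

For complex $w$ we have $\ln|1-w|+\operatorname{Re}w\le|w|^2/2$. The matrix $GB$ is similar to $G^{1/2}BG^{1/2}$. Schur's inequality therefore gives $u\le\frac12\|G^{1/2}BG^{1/2}\|_{\rm HS}^2$. Integrating the positive part,

$$
\int u_+\,dx\le\frac n2\Phi(|y|),\qquad \Phi(y)=\frac1n\sum_{j,l}|B_{jl}|^2\,\kappa_y(\omega_j-\omega_l), \tag{S4}
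$$

where

$$
\kappa_y(\omega)=\int\frac{dx}{|x+iy|\,|x-\omega+iy|}.
$$

*Step 2: imaginary parts.* The function $u$ is $O(|z|^{-2})$ at infinity, and we integrate it term by term as a principal value. The $j$th logarithm contributes $\pi(|y-\operatorname{Im}z_j|-|y|)$. The remaining terms contribute $\pi\operatorname{sgn}(y)\operatorname{Im}\operatorname{tr}B$, and $\operatorname{Im}\operatorname{tr}B=\sum_j\operatorname{Im}z_j$. Hence

$$
\int u\,dx=2\pi\sum_j\big(\operatorname{sgn}(y)\operatorname{Im}z_j-|y|\big)_+\ge0 .
$$

Together with (S4), this gives

$$
\frac1n\sum_j|\operatorname{Im}z_j|\le\eta+\frac{\Phi(\eta)}{2\pi},\qquad \int|u|\,dx\le n\Phi(|y|). \tag{S5}
$$

*Step 3: removal of the linear term.* Repeat Steps 1 and 2 with $B$ replaced by its diagonal, and subtract the resulting function from $u$. With $b_j=\omega_j+B_{jj}$, the difference is

$$
U(z)=\sum_j\big(\ln|z-z_j|-\ln|z-b_j|\big),\qquad \int|U|\,dx\le2n\Phi(|y|).
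$$

Moving the line of integration from $y$ to $y'$ changes each logarithm by at most $\pi|y-y'|$ in $L^1(dx)$. For $|y|<\eta$ we thus also have

$$
\int|U|\,dx\le2n\Phi(\eta)+4\pi n\eta .
$$

*Step 4: real parts.* Let $f$ be a real function on $\mathbb R$ with $|f'|\le1$, and let $\phi$ be the standard Gaussian density. Define

$$
F(x+iy)=\int f(x+rs)\phi(s)\,ds,\qquad r=\sqrt{y^2+\eta^2}.
$$

Then $|F(z)-f(x)|\le|y|+\eta$ and $|\nabla F|\le C$. Moving one derivative onto $\phi$ gives $|\nabla^2F|\le C/r$ for the Laplacian.

Because $\sum_jz_j=\sum_jb_j$, we have $U=O(|z|^{-2})$ and $\nabla U=O(|z|^{-3})$. Green's formula therefore has no boundary term:

$$
\sum_j[F(z_j)-F(b_j)]=\frac1{2\pi}\iint U\,\nabla^2F\,dx\,dy .
$$

By Step 3, the modulus of this sum is at most $Cn\Theta$, where

$$
\Theta=\eta+\Phi(\eta)+\int_\eta^\infty\Phi(y)\frac{dy}y .
$$

Since $\kappa_\eta(0)=\pi/\eta$,

$$
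\frac1n\sum_j|B_{jj}|\le\sqrt{\nu_B(0)}\le\eta+\Phi(\eta)/\pi .
$$

By this and (S5), replacing $F(z_j)$ by $f(\operatorname{Re}z_j)$ and $F(b_j)$ by $f(\omega_j)$ costs at most another $Cn\Theta$.

Order both $\operatorname{Re}z_j$ and $\omega_j$ increasingly. The supremum over $f$ of $\sum_j[f(\operatorname{Re}z_j)-f(\omega_j)]$ is then $\sum_j|\operatorname{Re}z_j-\omega_j|$, the $L^1$ distance between the two counting functions. Adding the imaginary parts, the left side of (S3) is at most $C\Theta$.

*Step 5: the kernel.* The Cauchy–Schwarz inequality gives $\kappa_y\le\pi/y$. For $|\omega|>y$, use symmetry to restrict the integral to $|x|\le|x-\omega|$. There $|x-\omega|\ge\max(|\omega|/2,|x|)$, which gives $\kappa_y(\omega)\le C\ln(e|\omega|/y)/|\omega|$. With $\Omega=\max(|\omega|,\eta)$, it follows that

$$
\kappa_\eta(\omega)+\int_\eta^\infty\kappa_y(\omega)\frac{dy}y\le\frac C\Omega\ln^2\frac{e\Omega}\eta\le C\int_\Omega^\infty\ln^2\!\Big(\frac{e\delta}\eta\Big)\frac{d\delta}{\delta^2}.
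$$

Summing with the weights $|B_{jl}|^2/n$ proves (S3). ∎

*Application to the stripes.* For real $c$, subtract $\Gamma c+a_c/\Gamma$ from (5) and multiply by $i$. The result is $A_c+B$ with

$$
B=i(W_c-a_c)/\Gamma+iE_k,\qquad \nu_B\le2\nu/\Gamma^2+2\|E_k\|^2 .
$$

The integral of $\delta^{-2}\ln^2(e\delta/\eta)$ over $\delta>\eta$ is $5/\eta$. So $E_k$ contributes at most $Cv^6/(\Gamma^4\eta)\le C\eta$ to (S3), and (8) follows.

For a conjugate pair, the map $R\mapsto R^\dagger$ exchanges the two blocks. They have the same $\nu$, and $a_{\bar c}=\bar a_c$. Absorb the real numbers $\mp\operatorname{Im}(\Gamma c+a_c/\Gamma)$ into the Hermitian matrix and argue in the same way.

By Schur's inequality, the values of Ref. [5] differ from (6), in the mean, by at most $\sqrt{\nu(0)}/\Gamma\le\eta+\nu(0)/(\Gamma^2\eta)$. They therefore obey (8) as well.

For (9), choose

$$
\eta=\sqrt{\nu_0}\,v^2/\Gamma+v(v/\Gamma)^{2/(2-\alpha)} .
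$$

If $\alpha<1$, the integral in (8) is at most $C_{\kappa,\alpha}v^4[\nu_0+(\eta/v)^\alpha]/\eta$. If $\alpha=1$, split it at $\delta=v$ and use $\nu\le Cv^4$ above that point. It is then at most $C_\kappa[v^4\nu_0/\eta+v^3\ln^3(\Gamma/v)]$. Both cases give (9).

Finally, (10) follows from the Fejér identity

$$
\delta\int_{-1/\delta}^{1/\delta}(1-\delta|t|)e^{i\omega t}dt=\Big(\frac{\sin(\omega/2\delta)}{\omega/2\delta}\Big)^2, \tag{S6}
$$

whose right side is nonnegative and exceeds $0.9$ for $|\omega|\le\delta$. ∎

## The $XYZ$ spin chain: blocks and boundary correlators

In the normalized basis $I,\tau^z$, the dissipator acts as $I\mapsto\mu\tau^z$ and $\tau^z\mapsto-\tau^z$. It multiplies $\tau^\pm$ by $-\frac12$. Choose $\ell_1=-\frac13$ and $\ell_2=-\frac23$.

On these lines the nonzero resolvent entries in the first block are bounded by $3$, $\frac92$ and $\frac32$, so that block has norm below $6$. The resolvent on $\tau^\pm$ has norm at most $6$. Hence $\varrho\le6$. The four eigenvalues of $V$ give $\|\mathcal V\|=2\max_{a\ne b}(|J_a|+|J_b|)$, which proves (11).

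Complete $\vec n$ to a right-handed orthonormal frame $\vec e_1,\vec e_2,\vec n$. Then

$$
V=\tau^z\otimes h+\tau^+\otimes g^\dagger+\tau^-\otimes g,\qquad g=\hat J(\vec e_1+i\vec e_2)\cdot\vec\sigma_1,
$$

and $g^2=\zeta$ is a scalar. Expand

$$
\rho=\tfrac12(I+\mu\tau^z)\otimes R_0+\tau^+\otimes R_1+\tau^-\otimes R_2+\tau^z\otimes R_3 .
$$

The four components of $[V,\rho]$ are

$$
\begin{aligned}
&\mu[h,R_0]+[g,R_1]+[g^\dagger,R_2]+2[h,R_3],\\
&p_-g^\dagger R_0-p_+R_0g^\dagger+\{h,R_1\}-\{g^\dagger,R_3\},\\
&p_+gR_0-p_-R_0g-\{h,R_2\}+\{g,R_3\},\\
&2p_+p_-[h,R_0]-p_+gR_1-p_-R_1g+p_-g^\dagger R_2+p_+R_2g^\dagger-\mu[h,R_3].
\end{aligned}
$$

The diagonal blocks give the Hermitian operators $A_0=[H(\mu),\cdot]$, $A_{-1}=[H(-\mu),\cdot]$ and

$$
A_{-1/2}(R_1,R_2)=\big(H(1)R_1-R_1H(-1),\ H(-1)R_2-R_2H(1)\big).
$$

Put $\mathcal NR=4p_+gRg^\dagger+4p_-g^\dagger Rg$. Equation (4) gives the blocks found in Ref. [5], which in our notation read

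$$
\begin{aligned}
W_0R&=\mathcal NR-2\{p_+g^\dagger g+p_-gg^\dagger,R\}+2(1-\mu^2)\mathcal D_hR,\\
W_{-1}R&=\mathcal NR+2\{p_+gg^\dagger+p_-g^\dagger g,R\}-2(1-\mu^2)\mathcal D_hR,
\end{aligned} \tag{S7}
$$

and

$$
W_{-1/2}\begin{pmatrix}R_1\\R_2\end{pmatrix}=\begin{pmatrix}-\mathcal NR_1-2\mu(g^\dagger gR_1-R_1gg^\dagger)+4\bar\zeta R_2\\-\mathcal NR_2+2\mu(gg^\dagger R_2-R_2g^\dagger g)+4\zeta R_1\end{pmatrix}. \tag{S8}
$$

Let $\langle\cdot\rangle$ be the normalized trace. The map $R\mapsto XRY$ has normalized trace $\langle X\rangle\langle Y\rangle$. Since $\langle h^2\rangle=|\hat J\vec n|^2$ and $\langle g^\dagger g\rangle=\operatorname{tr}\hat J^2-|\hat J\vec n|^2$, we obtain $a_0=-a$, $a_{-1/2}=0$ and $a_{-1}=a$. Time reversal maps $H(s)$ to $H(-s)$, so the two have the same spectrum. This proves (12).

Each $W_c-a_c$ is a sum of a bounded number of terms of two kinds:

1. Maps $R\mapsto XRY$ within one component, with coefficient $O(J^2)$. Here $X,Y\in\{I,\sigma_1^x,\sigma_1^y,\sigma_1^z\}$ are not both $I$.
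2. The two identity maps between $R_1$ and $R_2$, with coefficients of modulus $4|\zeta|$.

For $a=x,y,z$ and $s\in\{\pm\mu,\pm1\}$, define

$$
\chi_a(t)=\langle e^{itH(s)}\sigma_1^ae^{-itH(s)}\sigma_1^a\rangle,\qquad \chi_0(t)=\frac{|\zeta|}{J^2}\langle e^{itH(1)}e^{-itH(-1)}\rangle. \tag{S9}
$$

A map of the first kind has as its autocorrelation one $\chi_a$ or a product of two. For the second kind the autocorrelation, coefficient included, is proportional to $J^4\chi_0^2$. Since $\sqrt{\nu(\delta)}$ is a seminorm of $W_c-a_c$, we may apply (10) term by term:

$$
\nu(\delta)\le CJ^4\,\delta\int_0^{1/\delta}\Big(\max_{a,s}|\chi_a|+|\chi_0|^2\Big)dt . \tag{S10}
$$

For finite-range interactions the correlators converge as $N\to\infty$, uniformly for bounded $t$ and bounded couplings [17]. Let $\bar\nu(\delta)$ be the resulting limit of the right side of (S10). For fixed $\delta$ it is continuous in the couplings.

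Fix $\delta_0>0$. In (8), take $\eta=wJ^2/\Gamma$ with $w>0$, and use $\nu(\delta)\le\nu(\delta_0)$ for $\delta\le\delta_0$. The part $\delta>\delta_0$ contributes $O(\Gamma^{-2}\ln^2\Gamma)$. Optimizing over $w$ gives

$$
\limsup_{\Gamma\to\infty}\limsup_{N\to\infty}\Gamma\Delta\le C\sqrt{\bar\nu(\delta_0)} . \tag{S11}
$$

If the limiting correlators decay, then $\bar\nu(\delta_0)\to0$ as $\delta_0\to0$, which proves (14). At the $XX$ point they do decay, because the next section shows that their spectral measures have densities. Continuity of $\bar\nu(\delta_0)$ then proves the claim about nearby couplings.

## The $XX$ spin chain: a bound for every length

After a rotation about $z$, we may take $\vec n=(\sin\theta,0,\cos\theta)$. Then $|\zeta|=J^2\sin^2\theta$ and $H(s)=H_b+bJ\sigma_1^x$, with $b=s\sin\theta\in[-1,1]$.

Following Ref. [18], add an auxiliary spin, labelled $0$ in this section, and put

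$$
\widetilde H=H_b+bJ\sigma_0^x\sigma_1^x .
$$

Its two sectors $\sigma_0^x=\pm1$ are $H(\pm s)$, which are related by a $\pi$ rotation about $z$. The autocorrelations of $\sigma_0^x\sigma_1^x$, $\sigma_0^x\sigma_1^y$ and $\sigma_1^z$ under $\widetilde H$ are therefore $\chi_x$, $\chi_y$ and $\chi_z$. For $s=1$, that of $\sigma_0^z$ is $\langle e^{itH(1)}e^{-itH(-1)}\rangle$, which is real by the same rotation.

Introduce the Majorana operators

$$
x_j=\Big(\prod_{i<j}\sigma_i^z\Big)\sigma_j^x,\qquad y_j=\Big(\prod_{i<j}\sigma_i^z\Big)\sigma_j^y .
$$

Up to phases, the four operators above are $y_0x_1$, $y_0y_1$, $x_1y_1$ and $x_0y_0$. The commutator with $\widetilde H$ annihilates $x_0$. It acts as a hopping matrix on the two chains

$$
y_0,x_1,y_2,x_3,\dots\qquad\text{and}\qquad y_1,x_2,y_3,\dots
$$

All hopping amplitudes have modulus $2J$, except the first one of the first chain, which has modulus $2|b|J$.

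First let $N=\infty$. In units of $2J$, the diagonal Green functions at $y_1$, $x_1$ and $y_0$ are

$$
m(z),\qquad\frac1{z-b^2/z-m(z)},\qquad\frac1{z-b^2m(z)},
$$

where $m(z)=(z-\sqrt{z^2-4})/2$. For $0<|b|\le1$ they have no poles. At $z=2\cos k+i0$, minus their imaginary parts are

$$
\sin k,\qquad\frac{\sin k}{1-b^2+b^4/(4\cos^2k)},\qquad\frac{b^2\sin k}{(2-b^2)^2\cos^2k+b^4\sin^2k}.
$$

These are bounded by $1$, $4$ and $b^{-2}$, respectively. For $b=0$ the second Green function is $m(z)$.

Bilinears evolve in the antisymmetric square of the one-particle space. The spectral measure of a product of two distinct Majorana operators is therefore at most twice the convolution of their measures. Convolution with a probability measure preserves a bound on the density.

Each of the first three bilinears contains $x_1$ or $y_1$. Every map of the first kind thus has spectral density at most $C/J$. The maps of the second kind have density at most $C/(J\sin^2\theta)$, and their weight $|\zeta|^2=J^4\sin^4\theta$ compensates for the denominator. They are absent when $\sin\theta=0$.

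Now let $N$ be finite. Each of these maps has a spectral probability measure supported in $[-16J,16J]$. Its moments up to order $N$ equal those for $N=\infty$, since a walk of that length cannot pass the far end and return. By Taylor's formula, the two autocorrelations differ by at most $2^{1-N}$ for $|t|\le N/(100J)$.

Equation (S6) now gives

$$
\nu(\delta)\le CJ^4(\delta/J+2^{-N})\qquad\text{for }\delta\ge100J/N .
$$

Since $\nu$ is nondecreasing, $\nu(\delta)\le CJ^4(\delta/J+1/N)$ for all $\delta$. The constants attached to $\mathcal D$ are uniform in $\mu$ and $\vec n$, so (9) gives (13). ∎

## The $XY$ spin chain: failure in the presence of an edge mode

For the parameters of (15), we have $A_0=[H_b,\cdot]$ and $W_0=4\mathcal D_{\sigma_1^x}+4\gamma^2\mathcal D_{\sigma_1^y}$. Start the Jordan–Wigner string at site $1$, so that $x_1=\sigma_1^x$.

The map $i[H_b,\cdot]$ sends the span of $x_1,x_3,\dots,x_{N-1}$ to the span of $y_2,y_4,\dots,y_N$. After a choice of signs, its matrix is $2(\gamma+\Sigma)$, where $\Sigma$ is the nilpotent shift with $\Sigma x_1=0$.

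All singular values of $\gamma+\Sigma$ but one are at least $1-\gamma$. The remaining one is positive, since the determinant is nonzero. It is at most $\gamma^{N/2}$, as the trial vector $(1,-\gamma,\gamma^2,\dots)$ shows. Its singular vectors are anticommuting Majorana operators $\Psi,\Psi'$ with

$$
i[H_b,\Psi]=\varepsilon\Psi',\qquad i[H_b,\Psi']=-\varepsilon\Psi,\qquad 0<\varepsilon\le2\gamma^{N/2}.
$$

Since $(\gamma+\Sigma)x_1$ has norm $\gamma$, we may choose the sign so that $\Psi=x_1+O(\gamma)$. Hence

$$
W_0R=4(\Psi R\Psi-R)+O(\gamma)R .
$$

Replace $H_b$ by $(H_b+\Psi H_b\Psi)/2$, which commutes with $\Psi$ and differs from $H_b$ by at most $\varepsilon$. This shows that the block (5) is within $C(\gamma/\Gamma+\Gamma^{-2}+\varepsilon)$ of a normal operator whose eigenvalues have real parts $0$ and $-8/\Gamma$. In the range (15), every exact value of $\Gamma\operatorname{Re}\lambda$ therefore lies within $C(\gamma+1/\Gamma)$ of $0$ or $-8$.

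The formulas of Ref. [5] use instead the time average of $W_0$ under $A_0$. This average is Hermitian. Because $\varepsilon\neq0$, it is within $O(\gamma)$ of

$$
R\mapsto2(\Psi R\Psi+\Psi'R\Psi')-4R .
$$

The two conjugations are commuting involutions with traceless product, so this map has eigenvalue $-4$ on half of the space. Half of the predicted values of $\Gamma\operatorname{Re}\lambda$ are thus $-4+O(\gamma)$. For (12), all of them are. For small $\gamma$ and large $\Gamma$, both mean errors exceed $1/\Gamma$. ∎

## Optimality of the threshold, the widths and the exponent

*Threshold.* Take $d_1=1$, $\mathcal D=\mathcal D_{\sigma^z}$ and $V=v\sigma^x/2$. With $\ell_1=-1$ we get $\Gamma_*=v$. The eigenvalues $-\Gamma\pm\sqrt{\Gamma^2-v^2}$ belong to different stripes for $\Gamma>\Gamma_*$ and meet at a branch point at $\Gamma=\Gamma_*$.

*Widths.* Take the single jump operator $\sigma^-+i\Omega$, so that $\mathcal D=\mathcal D_{\sigma^-}-i[\Omega\sigma^x/2,\cdot]$. Its eigenvalues are $0$, $-\frac12$ and $-\frac34\pm\sqrt{1/16-\Omega^2}$.

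Let $H_b=0$ and $V=(v/2)\sigma^x\otimes\sigma^z$. On the two diagonal sectors of the second qubit, $\Omega$ is replaced by $\Omega\pm v/\Gamma$. Thus $\mathcal L$ has the eigenvalues

$$
-\tfrac34\Gamma+\sqrt{\Gamma^2/16-(\Omega\Gamma\pm v)^2}.
$$

For $0<\Omega<\frac14$, the dissipator is diagonalizable with a unique kernel. These two eigenvalues lie in the same stripe, and their real parts differ by an amount of order $v$. For $\Omega=\frac14$ there is a Jordan block, and the difference is of order $\sqrt{v\Gamma}$, as in Statement 1(c).

*Exponent.* Take the polarizing dissipator with $\mu=0$, and let $v=1$, $\delta_0=(2\Gamma)^{-2/(2-\alpha)}$ and $u=\delta_0^{\alpha/4}$. On $\mathcal H_1=\mathbb C^2\otimes\mathbb C^M$ put

$$
H_b=\frac{\delta_0}{2M}\,\sigma^z\otimes\operatorname{diag}(1,\dots,M),\qquad V=u\,\tau^z\otimes\sigma^x\otimes I .
$$

By (S7), $W_0=2u^2\mathcal D_{\sigma^x}$ and $a_0=-2u^2$. The frequencies of $\sigma^x$ are $\pm\delta_0j/M$, with equal weights. Hence

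$$
\nu(\delta)\le4u^4\min(1,\delta/\delta_0+1/M)\le4(\delta^\alpha+1/M).
$$

We have $u^2/\Gamma=2\delta_0$ and $\|A_0\|\le\delta_0$. Statement 2, applied with $2u$ in place of $v$, gives $\|E_0\|=o(\delta_0)$ as $\Gamma\to\infty$.

Since $W_0$ is Hermitian, every exact real part lies within $\delta_0+o(\delta_0)$ of $0$ or $-8\delta_0$. Formula (6) predicts $-4\delta_0$. So $\Delta\ge2\delta_0$ for large $\Gamma$ and every $M$. Letting $M\to\infty$ shows that the exponent in (9) cannot be increased. ∎
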